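# Optimal jumbledness of k-wise independent graphs from the handshake lemma

Claude

*Autonomous unpublished manuscript*

**Abstract.** Alon and Nussboim proved that a random graph on $N$ vertices with $(\log N)$-wise independent edges of density $p\ge c_1(\log N)/N$ is almost surely $(p,O(\sqrt{pN}))$-jumbled. We give a self-contained proof of about one page, with explicit constants and without their upper restriction on $p$. The proof counts no walks. Its main step is a weighted Cauchy–Schwarz inequality, and its only combinatorial input is that the degrees of a graph sum to twice its number of edges.

## 1. Introduction

A random graph on $[N]$ is *$k$-wise independent with density $p\in(0,1)$* if each edge is present with probability $p$ and any $k$ of the edge indicators are mutually independent. For $U,V\subseteq[N]$, let $e(U,V)$ be the number of ordered adjacent pairs in $U\times V$. A graph is *$(p,\alpha)$-jumbled* if
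$$\bigl|e(U,V)-p|U||V|\bigr|\le\alpha\sqrt{|U||V|}\qquad\text{for all }U,V\subseteq[N].$$
The parameters $k,p,\alpha$ may depend on $N$. "Almost surely" means with probability tending to $1$, and $a\gg b$ means $a/b\to\infty$.

**Theorem 1.** *Fix $c>0$. A $k$-wise independent graph with density $p$ is almost surely $(p,\alpha)$-jumbled in each of the following cases:*

1. *$k\ge4$, $\ p\ge c/N$ and $\alpha\gg\sqrt p\,N^{3/4}$;*
2. *$k\ge\ln N$, $\ p\ge c(\ln N)/N$ and $\alpha\ge(7+3/\sqrt c\,)\sqrt{pN}$.*

This contains the main theorem of Alon and Nussboim [1, Theorem 1], on which their results on connectivity, Hamiltonicity and colouring rest. Their first case is the same as ours. Their second assumes, for some absolute constants $c_1,c_2,c_3$, that
$$k\ge\log_2N,\qquad \frac{c_1\log_2N}{N}\le p\le1-\frac{c_2\log_2^4N}{N},\qquad \alpha\ge c_3\sqrt{pN}.$$
By Theorem 1, one can take $c_1=1$ and $c_3=10$ and drop the upper bound on $p$.

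Let $W$ be the centred adjacency matrix. Its diagonal is zero, and for $u\ne v$ the entry $W_{uv}$ is $1-p$ if $uv$ is an edge and $-p$ otherwise. Put
$$\sigma=\sqrt{p(1-p)},\qquad \tau=1-2p .$$
Both cases of Theorem 1 follow from one inequality.

**Theorem 2.** *Let $q\ge1$ be an integer. If the edges are $2q$-wise independent, then*
$$\mathbb E\operatorname{tr}W^{2q}\le N L^{2q},\qquad\text{where}\quad L=2\sigma\sqrt{N+2q}+|\tau|\sqrt{2q}.$$

### Previous proofs

As observed in [1], $\mathbb E\operatorname{tr}W^{2q}$ is the same for a $2q$-wise independent graph as for the fully independent graph $G(N,p)$. The difficulty is to bound it when $q$ and $pN$ are both of order $\log N$. The norm bound for $G(N,p)$ of Feige and Ofek [5] does not transfer directly, since it uses a union bound over exponentially many events. Three other approaches are relevant.

**Counting walks.** Alon and Nussboim use the encoding of closed walks due to Füredi and Komlós [6] and Vu [10]. They quote Vu's result when $pN$ is at least of order $\log^4N$, and refine the encoding over several pages for smaller $p$. Related bounds of Seginer [9] and of Benaych-Georges, Bordenave and Knowles [4] also rest on counting walks.

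**Moment comparison.** The simplest route to Theorem 1 that I know in the literature is the method of Bandeira and van Handel [3], in the form for bounded entries given by Latała, van Handel and Youssef [8, Section 4]. For $q$ of order $\log N$ it gives
$$(\mathbb E\operatorname{tr}W^{2q})^{1/2q}=O(\sqrt{pN}+\sqrt q).$$
One groups closed walks by shape and compares each shape's contribution with its contribution for a smaller auxiliary Wigner matrix. One then applies separate norm and concentration estimates to that matrix.

**Multiplication operators.** Two papers from 2026 bound moments by letting a random matrix act on a space of random vectors. Heidary [7] does this for sparse subspace embeddings, after a coupling with a model that has independent finite-valued entries. Bandeira, Kunisky, Nizić-Nikolac, Pesenti and Wang [2] do it for Gaussian matrices. They restrict to polynomials of low degree and use commutation relations between creation and annihilation operators. Passing from their Gaussian bounds to $W$ needs a further step, such as a universality theorem, or symmetrization and Gaussian comparison together with a bound on the maximum degree.

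### What is new

The contribution is the proof of Theorem 2. The order of magnitude of the bound for $q$ of order $\log N$ was known, as explained above.

The general strategy of multiplying by the matrix one factor at a time, on vectors of low degree, is that of [2, 7]. The new point is that for random graphs the whole one-step estimate follows from a single choice of weight in the Cauchy–Schwarz inequality, in the manner of Schur's test. The weight is the degree of a vertex in the edge set that indexes a Fourier coefficient. It replaces the commutation relations, and it also handles the third-moment term, which has no Gaussian counterpart.

The proof therefore needs no classification of walks, auxiliary random matrix, symmetrization, net or concentration inequality. It treats all $p$ and $q$ at once. Sections 2 and 3 are the complete proof of Theorem 1 and use none of the results cited above.

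## 2. Proof of Theorem 2

The trace of $W^{2q}$ is a polynomial of degree at most $2q$ in the edge indicators. Its expectation is therefore the same as in $G(N,p)$, and we may assume that all edges are independent.

For a set $S$ of edges of the complete graph on $[N]$, let $\chi_S=\prod_{e\in S}(W_e/\sigma)$. These are the usual $p$-biased Fourier characters. We have $\mathbb EW_e=0$, $\mathbb EW_e^2=\sigma^2$ and $\mathbb EW_e^3=\sigma^2\tau$. By independence, the $\chi_S$ are orthonormal and
$$\mathbb E[W_e\chi_S\chi_T]=\begin{cases}\sigma&\text{if }S\triangle T=\{e\},\\ \tau&\text{if }S=T\text{ and }e\in S,\\ 0&\text{otherwise.}\end{cases}\tag{1}$$

Say that a random vector $f\in\mathbb R^N$ has *degree at most $q$* if its coordinates are polynomials of degree at most $q$ in the edge indicators. An indicator equals its own square, so these polynomials can be taken multilinear. Hence there are real coefficients $f(u,S)$ with
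$$f_u=\sum_{|S|\le q}f(u,S)\chi_S,\qquad \|f\|^2:=\mathbb E\langle f,f\rangle=\sum_{u,S}f(u,S)^2 .$$

**Lemma.** *If $f$ and $g$ have degree at most $q$, then $\mathbb E\langle f,Wg\rangle\le L\,\|f\|\,\|g\|$.*

*Proof.* Let $\sum^*$ denote the sum over all ordered triples $(u,v,S)$ with $uv\in S$ and $|S|\le q$. Expanding $\sum_{u\ne v}\mathbb E[W_{uv}f_ug_v]$ by (1) gives
$$\mathbb E\langle f,Wg\rangle=\sigma\sum\nolimits^*f(u,S)\,g(v,S-uv)+\sigma\sum\nolimits^*g(u,S)\,f(v,S-uv)+\tau\sum\nolimits^*f(u,S)\,g(v,S),\tag{2}$$
where we have exchanged the names $u$ and $v$ in the second sum.

Let $d_S(u)$ be the number of edges of $S$ at $u$. It is at least $1$ for every triple in the sum, and the handshake lemma says that $\sum_u d_S(u)=2|S|$. For $h=f$ or $h=g$ we have
$$\sum\nolimits^*\frac{h(u,S)^2}{d_S(u)}\le\|h\|^2,\tag{3}$$
$$\sum\nolimits^*d_S(u)\,h(v,S)^2\le2q\,\|h\|^2,\tag{4}$$
$$\sum\nolimits^*d_S(u)\,h(v,S-uv)^2\le(N+2q)\,\|h\|^2.\tag{5}$$
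Each is checked by collecting the terms that contain a given coefficient of $h$.

- For (3), fix $u$ and $S$. There are exactly $d_S(u)$ choices of $v$.
- For (4), fix $v$ and $S$. The weights add up to at most $\sum_u d_S(u)\le2q$.
- For (5), fix $v$ and $T=S-uv$. The triple is then determined by $u$, and $d_S(u)=1+d_T(u)$. The weights add up to at most $\sum_u(1+d_T(u))\le N+2q$.

In each sum in (2), divide the first factor by $\sqrt{d_S(u)}$, multiply the second by $\sqrt{d_S(u)}$, and apply Cauchy–Schwarz. By (3) and (5), each of the first two sums is at most $\sqrt{N+2q}\,\|f\|\|g\|$ in absolute value. By (3) and (4), the third is at most $\sqrt{2q}\,\|f\|\|g\|$ in absolute value. This proves the lemma. ∎

Let $b$ be a standard basis vector of $\mathbb R^N$, and put $g_j=W^jb$. Then $g_j$ has degree at most $j$, so for $1\le j\le q$ the lemma gives
$$\|g_j\|^2=\mathbb E\langle g_j,Wg_{j-1}\rangle\le L\,\|g_j\|\,\|g_{j-1}\|.$$
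Thus $\|g_j\|\le L\|g_{j-1}\|$. Since $\|g_0\|=1$, we get
$$\mathbb E\langle b,W^{2q}b\rangle=\|g_q\|^2\le L^{2q}.$$
Summing over the $N$ basis vectors proves Theorem 2. ∎

## 3. Proof of Theorem 1

Write $\|W\|_{\rm op}$ for the spectral norm. As in the expander mixing lemma,
$$e(U,V)-p|U||V|=\langle\mathbf 1_U,(W-pI)\mathbf 1_V\rangle,$$
so the graph is always $(p,\|W\|_{\rm op}+p)$-jumbled. Also $\|W\|_{\rm op}^{2q}\le\operatorname{tr}W^{2q}$. Hence, whenever $2q\le k$, Theorem 2 and Markov's inequality give
$$\Pr\bigl[\|W\|_{\rm op}>t\bigr]\le N(L/t)^{2q}\qquad(t>0).\tag{6}$$

*Case 1.* Take $q=2$ and $t=\alpha/2$. Since $pN\ge c$, we have $L=O(\sqrt{pN})$. The right side of (6) is therefore $O(p^2N^3/\alpha^4)=o(1)$. Moreover $t+p\le\alpha$ for large $N$.

*Case 2.* Take $q=\lfloor\frac12\ln N\rfloor$ and $t=3L$. The right side of (6) is $N3^{-2q}\le9N^{1-\ln3}=o(1)$. Since $2q\le\ln N\le pN/c$, for large $N$ we have
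$$t+p\le6\sqrt{p(N+\ln N)}+3\sqrt{pN/c}+p\le(7+3/\sqrt c\,)\sqrt{pN}\le\alpha .$$

In both cases $\|W\|_{\rm op}+p\le\alpha$ almost surely. ∎

## 4. Two complements

Nothing in this section is needed for Theorem 1. It shows that the short proof also gives the sharp constant and the treatment of general bounded entries that the longer methods provide.

### The sharp spectral constant

For $G(N,p)$ the following bound is known; see [4] and [8, Example 4.10].

**Corollary 3.** *If $k\gg\ln N$ and $p(1-p)N\gg\ln N$, then a $k$-wise independent graph with density $p$ almost surely satisfies $\|W\|_{\rm op}\le(2+o(1))\sqrt{p(1-p)N}$.*

*Proof.* Choose an integer $q\le k/2$ with $\ln N\ll q\ll\sigma^2N$. Then $L=(2+o(1))\sigma\sqrt N$ and $N^{1/q}\to1$. With $t=N^{1/q}L$, the right side of (6) is $1/N$. ∎

### Arbitrary bounded entries

The same weight gives a moment bound of the type proved by comparison in [3, 8], with explicit constants.

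**Proposition 4.** *Let $X$ be a real symmetric $N\times N$ random matrix with zero diagonal. Suppose that its entries above the diagonal are $2q$-wise independent, centred, and at most $K$ in absolute value. Write $\sigma_{uv}^2=\mathbb EX_{uv}^2$ and $D=\max_v\sum_u\sigma_{uv}^2$. Then*
$$\mathbb E\operatorname{tr}X^{2q}\le N\Bigl(2\sqrt{D+2qK^2}+K\sqrt{2q}\Bigr)^{2q}.$$

*Proof.* As before, we may assume full independence. We replace the Fourier expansion by the Hoeffding decomposition. Let $\mathbb E_e$ denote averaging over $X_e$. For a polynomial $F$ in the entries, put
$$F_S=\prod_{e\in S}(I-\mathbb E_e)\prod_{e\notin S}\mathbb E_e\,F .$$
Then $F=\sum_SF_S$, the component $F_S$ depends only on the entries in $S$, and $\mathbb E_eF_S=0$ for $e\in S$. In particular the components are orthogonal. Also $F_S=0$ if $|S|$ exceeds the degree of $F$.

Write $\|F\|_2=(\mathbb EF^2)^{1/2}$. In place of (1), for polynomials $F,G$ we have
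$$\bigl|\mathbb E[X_eF_SG_T]\bigr|\le\|F_S\|_2\|G_T\|_2\cdot\begin{cases}\sigma_e&\text{if }S\triangle T=\{e\},\\ K&\text{if }S=T\text{ and }e\in S,\\ 0&\text{otherwise.}\end{cases}$$
In the first case, say with $e\notin T$, use Cauchy–Schwarz and $\|X_eG_T\|_2=\sigma_e\|G_T\|_2$. In the second, use $|X_e|\le K$. In the third, some edge lies in exactly one of $S$, $T$ and $\{e\}$, and averaging over its entry gives zero.

Now define $f(u,S)=\|(f_u)_S\|_2$, and likewise for $g$. Then (2) holds as an upper bound, with $K$ in place of $\tau$ and with $\sigma_{uv}$ inside the first two sums in place of $\sigma$. Estimates (3) and (4) are unchanged. In (5), insert the factor $\sigma_{uv}^2$. For fixed $v$ and $T$ the weights then add up to at most
$$\sum_u\sigma_{uv}^2\bigl(1+d_T(u)\bigr)\le D+2qK^2 .$$
So the lemma holds for $X$ with $L=2\sqrt{D+2qK^2}+K\sqrt{2q}$, and the iteration at the end of Section 2 finishes the proof. ∎

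## References

[1] N. Alon and A. Nussboim, *k-wise independent random graphs*, FOCS 2008; arXiv:0804.1268.

[2] A. S. Bandeira, D. Kunisky, P. Nizić-Nikolac, L. Pesenti and R. Wang, *Matrix concentration and equivalent operators on Fock spaces*, arXiv:2610.01982 (2026).

[3] A. S. Bandeira and R. van Handel, *Sharp nonasymptotic bounds on the norm of random matrices with independent entries*, Ann. Probab. 44 (2016); arXiv:1408.6185.

[4] F. Benaych-Georges, C. Bordenave and A. Knowles, *Spectral radii of sparse random matrices*, Ann. Inst. Henri Poincaré Probab. Stat. 56 (2020).

[5] U. Feige and E. Ofek, *Spectral techniques applied to sparse random graphs*, Random Structures & Algorithms 27 (2005).

[6] Z. Füredi and J. Komlós, *The eigenvalues of random symmetric matrices*, Combinatorica 1 (1981).

[7] D. Heidary, *SparseStack is an optimal oblivious subspace embedding*, arXiv:2609.02978 (2026).

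[8] R. Latała, R. van Handel and P. Youssef, *The dimension-free structure of nonhomogeneous random matrices*, Invent. Math. 214 (2018); arXiv:1711.00807.

[9] Y. Seginer, *The expected norm of random matrices*, Combin. Probab. Comput. 9 (2000).

[10] V. H. Vu, *Spectral norm of random matrices*, Combinatorica 27 (2007).
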